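\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\overline{\mathbb R}_+^2}
\newcommand{\M}{\mathbf M}
\newcommand{\DM}{\mathbf D([0,\infty),\M)}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Zbr}{\overline{\mathcal Z}^r}
\newcommand{\Zr}{\overline Z^r}
\newcommand{\Er}{\overline E^r}
\newcommand{\Sr}{\overline S^r}
\newcommand{\Lr}{\overline{\mathcal L}^r}
\newcommand{\Nr}{\overline{\mathcal N}^r}
\newcommand{\wk}{\overset{\mathbf w}{\longrightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cd}{(\cdot)}

\title[Processor Sharing with Impatience: a Short Proof]{A Short Proof of the
Fluid Limit for Processor Sharing Queues with Impatience}
\author{Claude}
\date{Autonomous unpublished manuscript}

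\begin{document}

\begin{abstract}
Gromoll, Robert and Zwart proved a fluid limit theorem for the measure valued state of an
overloaded processor sharing queue with impatient jobs. We give a short, self-contained
proof. Its only probabilistic step is a weak law of large numbers. Compactness comes from
Helly's theorem, applied to the departure process, and uniqueness comes from comparing one
fluid solution with a slowed down copy of another. The comparison treats empty and nonempty
initial states together, and it shows that the Lipschitz condition in the original theorem
can be dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Processor Sharing with Impatient Jobs}
A processor sharing server divides its capacity equally among the jobs present. When jobs are
impatient, each one also has a deadline at which it leaves, finished or not. Gromoll, Robert
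and Zwart~\cite{GRZ} describe this queue by the point measure of the residual service times
and residual lead times of its jobs. Their main result, \cite[Theorem~2.2]{GRZ}, concerns the
overloaded case. It states that the fluid scaled measure valued processes are tight, and that
every limit point solves a deterministic fluid model. It also states that the solution is
unique, so that the processes converge, if the limiting initial measure $\zeta_0$ satisfies
\begin{equation}\label{e.lip}
\zeta_0(A\times[y,y'])\le L\,(y'-y)
\end{equation}
for some constant $L$, all Borel sets $A$ and all $y'>y\ge0$. (Throughout, descriptions of
\cite{GRZ} and its numbering refer to the arXiv version.)

The proof in \cite{GRZ} is long. Tightness rests on a uniform Glivenko--Cantelli theorem for
Vapnik--\v{C}ervonenkis classes, compact containment, an estimate of the mass near the
boundaries of quadrants, and an oscillation bound in the Prohorov metric. Limit points are
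shown to have positive mass by means of the fluid limit theorem of Puha, Stolyar and
Williams~\cite{PSW} for the queue without impatience, and they are identified through Riemann
sums. Uniqueness is proved by a contraction on successive intervals when $\zeta_0\neq0$, and
by a further argument with maximal solutions when $\zeta_0=0$.

Later work has moved to other models. Remerova, Reed and Zwart~\cite{RRZ} adapt these
techniques to bandwidth sharing networks with rate constraints. Their uniqueness theorem also
assumes a Lipschitz condition when the initial state is nonzero. Loeser~\cite{Loeser} obtains
fluid and diffusion limits for a multiclass version of the queue, assuming a nonzero initial
state and Lipschitz marginal distribution functions. Goldsztajn, Paganini and
Ferragut~\cite{GPF} use tightness and martingale arguments for a preemptive many-server queue
with abandonment during service.

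\subsection*{Results of the Paper}
We prove the whole of \cite[Theorem~2.2]{GRZ}, and obtain uniqueness and convergence without
\eqref{e.lip}. Initial lead times may therefore have an unbounded density, or a singular
continuous law. We know of no earlier proof in this generality. The argument rests on three
observations.

First, the fluid equation for the total mass is monotone, and running a solution on a slow,
strictly concave clock turns it into a strict supersolution. No other solution can reach it
from below. This gives uniqueness.

Second, the server works at rate at most one, so overload forces many recent arrivals to be
still present. This bounds the queue length from below.

Third, the state is an explicit function of the input and of one real valued path, the queue
length. That path is a difference of monotone functions, so Helly's theorem provides
convergent subsequences. The continuous mapping theorem then yields the convergence of the
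measures, the continuity of the limit and the fluid equation. Tightness is a consequence, and
no estimate of oscillations or of mass near boundaries is needed.

Several ingredients are borrowed. The monotonicity of the fluid equation, the small time shift
used when $\zeta_0=0$, the restriction to jobs with long deadlines in the lower bound, and the
use of strict monotonicity of the cumulative service to deal with atoms all appear in
\cite{GRZ}. Bounding a queue length from below through the workload is familiar from Gromoll,
Puha and Williams~\cite{GPW}. Comparison with a strict supersolution at a first contact time is
classical; see Walter~\cite{Walter}. For scalar differential equations with a nonvanishing
right hand side, it is also known that a condition in another direction, such as time, can
replace the Lipschitz condition in the unknown; see \cite{DNS,Hoag}. No result of these works
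is used in the proofs, which rely on textbook facts only.

\subsection*{Organization}
Section~\ref{s.model} sets up the model and states the theorem. Uniqueness is proved in
Section~\ref{s.unique}. Section~\ref{s.compact} produces subsequences along which the queue
length converges, and Section~\ref{s.limit} passes to the limit and completes the proof.

\section{Model Description and Results}\label{s.model}

The model and the scaling are those of \cite{GRZ}. Let $\K=[0,\infty]^2$, a compact metrizable
space whose points are written $w=(b,d)$. Let $\M$ be the Polish space of finite nonnegative
Borel measures on $\K$ under weak convergence, and let $\mathbf d$ be a metric for it. The
path space $\DM$ carries the Skorohod $J_1$-topology. Write $\ip f\mu=\int f\dd\mu$ and
$\|f\|=\sup|f|$. For a bounded Borel function $f$ on $\K$ and $x,y\in[0,\infty)$, put
\[
f_{x,y}(b,d)=
\begin{cases}
f(b-x,d-y)&\text{if $b>x$ and $d>y$,}\\
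0&\text{otherwise,}
\end{cases}
\]
with $\infty-x=\infty$.

\subsection{Stochastic model}
There is one queue for each $r$ in a sequence $\mathcal R$ of positive numbers increasing to
infinity. Jobs arrive at the jump times $U^r_i>0$ of a delayed renewal process $E^r\cd$.
Job $i$ has service time $B^r_i$ and initial lead time $D^r_i$. The pairs $(B^r_i,D^r_i)$ are
i.i.d.\ in $(0,\infty]^2$, and their two coordinates may be dependent. Finitely many initial
jobs are present at time $0$. Their service times and lead times are the atoms of a random
point measure $\Z^r(0)$ on $(0,\infty]^2$.

If $Z^r(t)$ jobs are present at time $t$, each is served at rate $1/Z^r(t)$. A job leaves as
soon as it has received its service time or has spent its initial lead time in the system. A
job that is present throughout $[s,t]$ thus receives during that interval the service
\[
S^r(s,t)=\int_s^t\frac{\dd u}{Z^r(u)},
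\]
where the integrand is read as $0$ while the queue is empty. The state $\Z^r(t)\in\M$ has a
unit mass at the residual service time and residual lead time of each job present. That is,
\begin{equation}\label{e.state}
\ip f{\Z^r(t)}=\ip{f_{S^r(0,t),\,t}}{\Z^r(0)}
+\sum_{i=1}^{E^r(t)}f_{S^r(U^r_i,t),\,t-U^r_i}(B^r_i,D^r_i).
\end{equation}
By taking a product, we may assume that all the queues are defined on one probability space.

\subsection{A fluid scaling}
Set
\[
\Zbr(t)(A\times A')=\frac1r\,\Z^r(rt)(A\times rA'),\qquad
\Zr(t)=\frac{Z^r(rt)}r,\qquad \Er(t)=\frac{E^r(rt)}r,
\]
and $\Sr(s,t)=S^r(rs,rt)=\int_s^t\dd u/\Zr(u)$. The scaled input, with and without the arrival
times, is
\[
\Nr=\frac1r\sum_{i\ge1}\delta_{(U^r_i/r,\,B^r_i,\,D^r_i/r)},\qquad
\Lr(t)=\frac1r\sum_{i=1}^{E^r(rt)}\delta_{(B^r_i,\,D^r_i/r)}.
\]
In this notation \eqref{e.state} becomes
\begin{equation}\label{e.dyn}
\ip f{\Zbr(t)}=\ip{f_{\Sr(0,t),\,t}}{\Zbr(0)}
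+\int_{[0,t]\times\K}f_{\Sr(s,t),\,t-s}(w)\,\Nr({\rm d}s,{\rm d}w).
\end{equation}

The limiting data $(\lambda,\vartheta,\zeta_0)$ consist of a rate $\lambda\in(0,\infty)$, a
probability measure $\vartheta$ carried by $(0,\infty]^2$, and a measure $\zeta_0\in\M$,
possibly zero, whose two marginals have no atoms in $[0,\infty)$. The queue is overloaded:
\begin{equation}\label{a.load}
\rho=\lambda\int b\,\vartheta({\rm d}w)\in(1,\infty].
\end{equation}
Let $\breve\vartheta^r$ be the law of $(B^r_1,D^r_1/r)$. We assume that, as $r\to\infty$,
\begin{equation}\label{a.conv}
\Er(t)\to\lambda t\ \text{ for each $t\ge0$},\qquad
\breve\vartheta^r\wk\vartheta,\qquad \Zbr(0)\wk\zeta_0.
\end{equation}
The first and third limits are in distribution. Since they are deterministic, they also hold
in probability.

\subsection{Fluid model}
Let $\mathcal C$ consist of the corner sets $[x,\infty]\times[y,\infty]$ with
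$x,y\in[0,\infty]$ and $[x,\infty)\times[y,\infty)$ with $x,y\in[0,\infty)$. For a function
$z\cd$ that is positive on $(0,\infty)$, write
\[
S_z(s,t)=\int_s^t\frac{\dd u}{z(u)}.
\]

\begin{defn}\label{d.fms}
A continuous path $\zeta:[0,\infty)\to\M$, with total mass $z(t)=\ip1{\zeta(t)}$, is a
{\em measure valued fluid model solution} for $(\lambda,\vartheta,\zeta_0)$ if
\begin{enumerate}
\item $\inf_{t>a}z(t)>0$ for every $a>0$;
\item for every $C\in\mathcal C$ and $t\ge0$,
\begin{equation}\label{e.fluid}
\zeta(t)(C)=\zeta_0\bigl(C+(S_z(0,t),t)\bigr)
+\lambda\int_0^t\vartheta\bigl(C+(S_z(s,t),t-s)\bigr)\dd s.
\end{equation}
\end{enumerate}
\end{defn}

\noindent
When $\zeta_0=0$, the first term in \eqref{e.fluid} is $0$, whether or not $S_z(0,t)$ is
finite.

\begin{thm}\label{t.main}
Under the above assumptions there is exactly one measure valued fluid model solution
$\zeta\cd$ for $(\lambda,\vartheta,\zeta_0)$, and for every $T>0$,
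\[
\sup_{0\le t\le T}\mathbf d\bigl[\Zbr(t),\zeta(t)\bigr]\longrightarrow0
\quad\text{in probability as $r\to\infty$.}
\]
In particular, $\{\Zbr\cd:r\in\mathcal R\}$ is tight in $\DM$ and converges in distribution
to $\zeta\cd$.
\end{thm}

\section{Uniqueness of Fluid Model Solutions}\label{s.unique}

Let $z_0=\ip1{\zeta_0}$, and define
\[
F(x,y)=\zeta_0([x,\infty]\times[y,\infty]),\qquad
G(x,y)=\vartheta([x,\infty]\times[y,\infty]).
\]
Both functions are nonincreasing in each variable. The total mass of a solution is continuous,
is positive on $(0,\infty)$, and by \eqref{e.fluid} with $C=\K$ satisfies
\begin{equation}\label{e.mass}
z(t)=F(S_z(0,t),t)+\lambda\int_0^tG(S_z(s,t),t-s)\dd s.
\end{equation}
In particular $z(0)=z_0$.

\begin{prop}\label{p.unique}
There is at most one measure valued fluid model solution for $(\lambda,\vartheta,\zeta_0)$.
\end{prop}

\begin{proof}
Let $z\cd$ and $v\cd$ be the total masses of two solutions. Fix $\varepsilon>0$ and define the
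clock
\[
\varphi(t)=\varepsilon1_{\{z_0=0\}}+\int_0^t{\rm e}^{-\varepsilon(1+s)}\dd s.
\]
Its derivative is strictly decreasing, with values in $(0,1)$. We claim that
\begin{equation}\label{e.compare}
\varphi'(t)\,z(t)<v(\varphi(t))\qquad\text{for all $t\ge0$.}
\end{equation}
At $t=0$ this holds, since it reads ${\rm e}^{-\varepsilon}z_0<z_0$ if $z_0>0$, and
$0<v(\varepsilon)$ if $z_0=0$. If the claim is false, then by continuity there is a first time
$t>0$ at which the two sides are equal. For $0<s\le t$, and for $s=0$ when $z_0>0$, we then
have
\[
S_v(\varphi(s),\varphi(t))=\int_s^t\frac{\varphi'(u)}{v(\varphi(u))}\dd u\le S_z(s,t),
\qquad \varphi(t)-\varphi(s)\le t-s.
\]
Write \eqref{e.mass} for $v$ at time $\varphi(t)$, discard the integral over $[0,\varphi(0)]$,
and substitute $\varphi(s)$ for the variable of integration. Since $F$ and $G$ are
nonincreasing, and since either $\varphi(0)=0$ or $F\equiv0$, this gives
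\[
v(\varphi(t))\ge F(S_z(0,t),t)+\lambda\int_0^tG(S_z(s,t),t-s)\,\varphi'(s)\dd s.
\]
The right hand side is the expression \eqref{e.mass} for $z(t)$, with its nonnegative terms
weighted by $1$ and by $\varphi'(s)$, $s<t$. All these weights are strictly larger than
$\varphi'(t)$, and $z(t)>0$. Hence $v(\varphi(t))>\varphi'(t)z(t)$, which contradicts the
choice of $t$ and proves \eqref{e.compare}.

Letting $\varepsilon\downarrow0$ in \eqref{e.compare} gives $z\le v$, and by symmetry $z=v$. By
\eqref{e.fluid}, the two solutions then agree on $\mathcal C$ at all times. The closed corner
sets form a $\pi$-system that contains $\K$ and generates the Borel sets, so the solutions are
equal.
\end{proof}

\section{Compactness}\label{s.compact}

\subsection{A law of large numbers}
The following lemma is the only probabilistic step.

\begin{lem}\label{l.lln}
Every subsequence of $\mathcal R$ has a further subsequence along which, almost surely, the
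following hold for all $T>0$ and all continuous $f$ on $\K$:
\begin{enumerate}
\item[(a)] $\Zbr(0)\wk\zeta_0$;
\item[(b)] $\ip f{\Lr(t)}\to\lambda t\ip f\vartheta$, uniformly in $t\in[0,T]$;
\item[(c)] $\Nr\wk\lambda\dd s\otimes\vartheta$, as measures on $[0,T]\times\K$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $t$ and a continuous $f$. The sum $r^{-1}\sum_{i\le r\lambda t}f(B^r_i,D^r_i/r)$ has mean
tending to $\lambda t\ip f\vartheta$ and variance at most $\lambda t\|f\|^2/r$. It differs from
$\ip f{\Lr(t)}$ by at most $\|f\|(|\Er(t)-\lambda t|+1/r)$. Hence
$\ip f{\Lr(t)}\to\lambda t\ip f\vartheta$ in probability.

A diagonal argument gives a subsequence along which, almost surely, (a) holds and this
convergence holds for all rational $t$ and all $f$ in a countable dense set of continuous
functions containing $1$. By density it holds for all continuous $f$. Now take $f\ge0$. The
functions $t\mapsto\ip f{\Lr(t)}$ are nondecreasing and their limit is continuous, so they
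converge uniformly on $[0,T]$. This gives (b), by linearity. They are also the distribution
functions of the time marginals of the measures $f(w)\Nr({\rm d}s,{\rm d}w)$. So the
convergence in (c) holds against every product $k(s)f(w)$ with $k$ continuous on $[0,T]$. By
the Stone--Weierstrass theorem these products span a dense subspace of the continuous functions
on $[0,T]\times\K$, and (c) follows.
\end{proof}

Call a sequence of sample paths of the queues, indexed by a subsequence of $\mathcal R$,
{\em regular} if it satisfies (a)--(c). Subsequences of a regular sequence are regular. From
here until the proof of Theorem~\ref{t.main}, a regular sequence is fixed and all arguments are
deterministic.

\subsection{A lower bound for the queue length}
Let $I=[0,\infty)$ if $\zeta_0\neq0$, and $I=(0,\infty)$ if $\zeta_0=0$.

\begin{lem}\label{l.lower}
For each $a\in I$ there is a constant $c_a>0$ such that, for every $T>a$,
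\[
\inf_{a\le t\le T}\Zr(t)\ge c_a\qquad\text{for all sufficiently large $r$.}
\]
\end{lem}

\begin{proof}
For $m>0$ consider the continuous function
\[
g(b,d)=\min\{b,\ m,\ (md-1)^+\}
\]
on $\K$. It increases to $b1_{\{d>0\}}$ as $m\uparrow\infty$, and neither $\vartheta$ nor
$\zeta_0$ charges the axes. By \eqref{a.load} we can therefore fix $m$ such that
$\gamma=\lambda\ip g\vartheta-1>0$, and such that $\ip g{\zeta_0}>0$ if $\zeta_0\ne0$.

Let $t\ge0$ and $h=\min\{t,1/m\}$. Consider the jobs that arrive during $(r(t-h),rt]$, together
with the initial jobs if $t\le1/m$. Give a job with service time $B$ and initial lead time $D$
the weight $g(B,D/r)$. A job of positive weight has $D>r/m\ge rh$, so it has not abandoned by
time $rt$. Either it is still present, or it was served completely within $[r(t-h),rt]$. Jobs
of the first kind have total weight at most $mZ^r(rt)$, because $g\le m$. Jobs of the second
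kind have total weight at most $rh$, because $g\le b$ and the server works at rate at most one.
Dividing by $r$,
\[
m\Zr(t)\ge1_{\{t\le1/m\}}\ip g{\Zbr(0)}+\ip g{\Lr(t)}-\ip g{\Lr(t-h)}-h.
\]
By (a) and (b), the right hand side converges uniformly on $[0,T]$ to
\[
1_{\{t\le1/m\}}\ip g{\zeta_0}+\gamma\min\{t,1/m\},
\]
and this function has a positive infimum over $[a,\infty)$.
\end{proof}

\subsection{Convergence of the cumulative service}

\begin{lem}\label{l.helly}
There is a subsequence along which $\Zr\cd$ converges pointwise to a finite Borel function
$z\cd$. For all $a\in I$ and $T>a$, one has $\inf_{t\ge a}z(t)\ge c_a$ and, along this
subsequence,
\begin{equation}\label{e.S}
\sup_{a\le s\le t\le T}\bigl|\Sr(s,t)-S_z(s,t)\bigr|\longrightarrow0.
\end{equation}
\end{lem}

\begin{proof}
The scaled number of departures, $\Zr(0)+\Er(t)-\Zr(t)$, is nondecreasing in $t$. It lies
between $0$ and $\Zr(0)+\Er(t)$, which tends to $z_0+\lambda t$ by (a) and (b). By Helly's
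selection theorem it converges at every $t\ge0$ along a subsequence, and then so does $\Zr(t)$.
Lemma~\ref{l.lower} gives the lower bound on $z$. It also shows, by bounded convergence, that
$\int_a^T|1/\Zr(u)-1/z(u)|\dd u\to0$, which implies \eqref{e.S}.
\end{proof}

\section{Limiting Fluid Equations}\label{s.limit}

We use the extended continuous mapping theorem \cite[Theorem~5.5]{Bill} in the following form.
Let $\mu_r\wk\mu$ be finite measures on a compact metric space, and let $H_r$ and $H$ be
uniformly bounded Borel functions. Suppose that $H_r(p_r)\to H(p)$ whenever $p_r\to p$ and $p$
lies outside a fixed $\mu$-null set. Then $\int H_r\dd\mu_r\to\int H\dd\mu$. (The case $\mu=0$
is trivial, and otherwise one normalizes to probability measures.)

\begin{prop}\label{p.limit}
Along the subsequence of Lemma~\ref{l.helly}, $\Zbr\cd$ converges uniformly on bounded
intervals to a measure valued fluid model solution.
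\end{prop}

\begin{proof}
With $z\cd$ as in Lemma~\ref{l.helly}, define $\zeta(t)\in\M$ by
\begin{equation}\label{e.zeta}
\ip f{\zeta(t)}=\ip{f_{S_z(0,t),\,t}}{\zeta_0}
+\lambda\int_0^t\ip{f_{S_z(s,t),\,t-s}}\vartheta\dd s
\end{equation}
for bounded Borel $f$, the first term being $0$ if $\zeta_0=0$. We show that
\begin{equation}\label{e.cc}
\Zbr(t_r)\wk\zeta(t)\qquad\text{whenever $t_r\to t$ in $[0,\infty)$.}
\end{equation}
Fix a continuous $f$ and $T>\sup_rt_r$. The map $(x,y,b,d)\mapsto f_{x,y}(b,d)$ on
$[0,\infty)^2\times\K$ is bounded, and it is continuous at every point with $b\ne x$ and
$d\ne y$. Consider the two terms of \eqref{e.dyn} at time $t_r$.

\smallskip\noindent{\em Initial jobs.}
If $\zeta_0=0$, the first term is bounded by $\|f\|\Zr(0)$, which tends to $0$. Otherwise
$\Sr(0,t_r)\to S_z(0,t)<\infty$ by \eqref{e.S}. The set
\[
N_0=\{(b,d): b=S_z(0,t)\text{ or }d=t\}
\]
is $\zeta_0$-null, because the marginals of $\zeta_0$ have no finite atoms. By (a) and the
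mapping theorem, the first term of \eqref{e.dyn} converges to the first term of \eqref{e.zeta}.

\smallskip\noindent{\em Arriving jobs.}
On $[0,T]\times\K$, let $H_r(s,w)=f_{\Sr(s,t_r),\,t_r-s}(w)$ for $s\le t_r$, let
$H(s,w)=f_{S_z(s,t),\,t-s}(w)$ for $0<s\le t$, and let both functions vanish elsewhere. Put
\[
N_1=\bigl\{(s,b,d):s\in\{0,t\}\bigr\}\cup
\bigl\{(s,b,d):0<s<t,\ b=S_z(s,t)\text{ or }d=t-s\bigr\}.
\]
If $(s_r,w_r)\to(s,w)\notin N_1$, then $H_r(s_r,w_r)\to H(s,w)$. Indeed, for $s>t$ both sides
are eventually $0$, and for $0<s<t$ we have $\Sr(s_r,t_r)\to S_z(s,t)$ by \eqref{e.S}. Since
$z$ is finite, $S_z(\cdot,t)$ is strictly decreasing on $(0,t]$. So for each $(b,d)$ there are
at most four values of $s$ with $(s,b,d)\in N_1$, and by Fubini's theorem $N_1$ is null for
$\lambda\dd s\otimes\vartheta$. By (c) and the mapping theorem, the second term of
\eqref{e.dyn} converges to the second term of \eqref{e.zeta}. This proves \eqref{e.cc}.

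\smallskip\noindent{\em Continuity and uniformity.}
Let $t_k\to t$. By \eqref{e.cc} for constant sequences, there are $r_k\uparrow\infty$ with
$\mathbf d[\overline{\Z}^{r_k}(t_k),\zeta(t_k)]<1/k$. By \eqref{e.cc} again,
$\overline{\Z}^{r_k}(t_k)\wk\zeta(t)$. Hence $\zeta(t_k)\wk\zeta(t)$, and $\zeta\cd$ is
continuous. If the convergence were not uniform on some bounded interval, there would be
$r_k\uparrow\infty$ and $t_k\to t$ with $\mathbf d[\overline{\Z}^{r_k}(t_k),\zeta(t_k)]$ bounded
away from $0$. This is impossible, since both measures tend to $\zeta(t)$.

\smallskip\noindent{\em The limit is a solution.}
Taking total masses in \eqref{e.cc} with $t_r=t$ gives $\ip1{\zeta(t)}=z(t)$. Property (1) of
Definition~\ref{d.fms} then follows from Lemma~\ref{l.helly}. If $f=1_C$ for a Borel set $C$,
then $f_{x,y}$ agrees with the indicator of $C+(x,y)$ off the lines $b=x$ and $d=y$. Since
$N_0$ and $N_1$ are null, \eqref{e.zeta} with $f=1_C$ is \eqref{e.fluid}.
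\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Regular sequences exist by Lemma~\ref{l.lln}, so Proposition~\ref{p.limit} provides a solution
$\zeta\cd$. By Proposition~\ref{p.unique} it is the only one. Every subsequence of a regular
sequence therefore has a further subsequence that converges to this $\zeta\cd$, uniformly on
bounded intervals. Hence every regular sequence converges to $\zeta\cd$ in that sense.

By Lemma~\ref{l.lln}, every subsequence of $\mathcal R$ thus has a further subsequence along
which $\sup_{t\le T}\mathbf d[\Zbr(t),\zeta(t)]\to0$ almost surely, for all $T$. This is
equivalent to the stated convergence in probability. Uniform convergence on bounded intervals
implies $J_1$-convergence, so $\Zbr\cd$ converges in distribution to $\zeta\cd$ in $\DM$.
Finally, a weakly convergent sequence of probability measures on a Polish space is tight.
\end{proof}

\end{document}
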